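\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\B}{\mathscr B}
\newcommand{\Lip}{\mathrm{Lip}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Trees, dyadic colorings and Markov convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee, Naor and Peres characterized the weighted trees that embed in Hilbert space by the absence of large complete binary trees, and expressed the $L_p$ distortion of every tree through Markov convexity. We give a short, self-contained proof of these results in their sharp quantitative form. It rests on a single edge coloring, whose scale at each vertex is read off from a fixed dyadic grid.
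\end{abstract}

\section{Introduction}

For metric spaces $X$ and $Y$, let $c_Y(X)$ be the infimum of the distortion $\|f\|_{\Lip}\|f^{-1}\|_{\Lip}$ over all injections $f:X\to Y$. We abbreviate $c_{L_p}(X)$ to $c_p(X)$. The underlying measure may be arbitrary; for separable $X$ one can use $L_p[0,1]$. A \emph{metric tree} is a graph-theoretic tree $T=(V,E)$ with at least one edge and with positive edge lengths, carrying the path metric $d$ on $V$. It may be infinite and have infinite degrees. Filling in each edge with an interval of the same length gives a geodesic space $T_\R$.

Let $B_j$ be the unweighted complete binary tree of depth $j$. Bourgain~\cite{Bou} found that $c_2(B_j)$ grows like $\sqrt{\log j}$. Upper bounds for general trees were obtained from decompositions into paths by Linial, Magen and Saks~\cite{LMS}, Matou\v{s}ek~\cite{Mat}, and Gupta, Krauthgamer and Lee~\cite{GKL}. Lee, Naor and Peres~\cite{LNP} then showed that Bourgain's example accounts for every tree that fails to embed.

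\begin{theorem}[\cite{LNP}]\label{thm:local}
For an infinite metric tree $T$, the following are equivalent:
\begin{enumerate}
\item $c_2(T)=\infty$;
\item $\sup_j c_T(B_j)<\infty$;
\item $c_T(B_j)=1$ for all $j$.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof of this theorem and of the quantitative results of~\cite{LNP} that refine it.

\subsection{The quantitative statements}

Throughout, $q=\max\{p,2\}$. The symbols $\lesssim$ and $\approx$ hide universal constants, and a subscript $p$ allows dependence on $p$. For $c>1$ put $\B_T(c)=\sup\{j\ge0:\ c_T(B_j)<c\}$.

\begin{theorem}[\cite{LNP}]\label{thm:binary}
For every metric tree $T$, every $1<p<\infty$ and every $c>1$,
\[
\frac1c\big[\log(1+\B_T(c))\big]^{1/q}\lesssim_p c_p(T)\lesssim\Big[\frac{c}{c-1}\,(1+\B_T(c))\Big]^{1/q}.
\]
\end{theorem}

We write $1+\B_T(c)$ in order to cover the smallest values of $\B_T(c)$. Neither estimate can be improved~\cite{Bou,LNP}, so finer invariants are needed to determine $c_p(T)$. Two were introduced in~\cite{LNP}.

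Given a Markov chain $\{X_t\}_{t\ge0}$, let $\{\widetilde X_t(s)\}_{t\ge 0}$ be a second copy that agrees with it up to time $\max\{s,0\}$ and moves independently afterwards.

\begin{definition}
The Markov $q$-convexity constant $\Pi_q(X)$ of a metric space $(X,d)$ is the least $\Pi\in[0,\infty]$ such that for every Markov chain, every map $f$ from its state space to $X$, and every $m\ge1$,
\begin{equation}\label{eq:markov}
\sum_{k=0}^m\sum_{t=1}^{2^m}\frac{\E\, d\big(f(X_t),f(\widetilde X_t(t-2^k))\big)^q}{2^{kq}}
\le\Pi^q\sum_{t=1}^{2^m}\E\, d\big(f(X_t),f(X_{t-1})\big)^q.
\end{equation}
\end{definition}

Fix any root $r$ of $T$. By a \emph{coloring} we always mean a partition of $E$ into paths, possibly infinite, that run away from the root. These paths are the \emph{color classes}. The \emph{segments} of a path $[u,v]$ are its maximal monochromatic subpaths.

\begin{definition}
A coloring is $\delta$-strong if, for all $u,v\in V$, the segments of $[u,v]$ of length at least $\delta d(u,v)$ have total length at least $d(u,v)/2$. The supremum of the $\delta\in(0,1]$ for which such a coloring exists is denoted $\delta^*(T)$, with $\delta^*(T)=0$ if there is none.
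\end{definition}

\begin{theorem}[\cite{LNP}]\label{thm:formula}
For every metric tree $T$ and every $1<p<\infty$,
\[
c_p(T)\approx_p\Pi_q(T_\R)\approx_p\Big[\log\frac{2}{\delta^*(T)}\Big]^{1/q}.
\]
\end{theorem}

Theorems~\ref{thm:local}, \ref{thm:binary} and~\ref{thm:formula} together comprise Theorems 1.1, 1.2, 1.4, 1.5 and 4.1 in the arXiv version of~\cite{LNP}. We do not revisit the examples and applications given there.

\subsection{The proof and its relation to earlier work}

The plan is that of~\cite{LNP}, which develops an idea from~\cite{GKL}. At each vertex one selects a scale, and continues the incoming color towards the child that carries the deepest binary tree at that scale. If a path changes color many times at one scale, the trees it passes by can be glued into a large binary tree. For a single scale this is the familiar Horton--Strahler rule, which also underlies Littlestone's optimal learning algorithm~\cite{Lit}.

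The difficulty is to select the scales. In~\cite{LNP} the scale of a vertex is defined recursively from the scales of all earlier color changes, and a separate argument shows that one scale recurs often. Theorem~\ref{thm:formula} then needs a second coloring, together with nets, clusters, an amplification lemma, and a class of trees called weak prototypes. We know of no later proof that avoids these steps.

Here the scale of a vertex is \emph{the coarsest dyadic level crossed since its color began}. A color change then has scale at least $k$ exactly when it is the first one in its dyadic interval of length $2^k$. This observation replaces the analysis of the scale selector. The same construction gives both Theorem~\ref{thm:binary} and Theorem~\ref{thm:formula}, with none of the auxiliary notions above, and it applies directly to infinite trees. Labeling an interval by its coarsest dyadic point is a common device elsewhere, for instance in sorting~\cite{MW}. What is new is its use for this problem.

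The second simplification concerns the embedding. We keep the weights of~\cite{Bou,Mat} and the idea, from~\cite{Mat,LNP}, of cutting them off according to the length of the current color. Writing the embedding as the integral of a nonnegative kernel makes both distortion estimates almost immediate.

For completeness we also prove that $L_p$ is Markov convex, using the telescoping argument of Mendel and Naor~\cite{MN}. The only facts we quote are the uniform convexity inequality~\eqref{eq:convex} and the isometric embedding of Hilbert space in $L_p$.

\section{Upper bounds from the absence of binary trees}

We picture $T$ as growing downward from $r$, and call $d(r,x)$ the \emph{height} of $x$. If $w$ is the least common ancestor of $u$ and $v$, then $[w,u]$ and $[w,v]$ are the \emph{arms} of $[u,v]$. No color occurs on both arms.

\subsection{From colorings to embeddings}

\begin{theorem}\label{thm:embed}
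If $T$ has a $\delta$-strong coloring, then $c_p(T)\le64\,[1+\log(32/\delta)]^{1/q}$ for all $1\le p<\infty$.
\end{theorem}

\begin{proof}
Since Hilbert space embeds isometrically in $L_p$, it suffices to embed $T$ in $L_q$. For $x\in T_\R\setminus V$, let $\chi(x)$ be the color of its edge and let $a(x)$ be the distance from $x$ to the top of that color class. Define a function $K_x$ on $T_\R$ by
\[
K_x(y)=\begin{cases}d(x,y)^{-1/q}&\text{if $y\in[r,x]$ and $a(x)/16\le d(x,y)\le 2a(x)/\delta$,}\\ 0&\text{otherwise.}\end{cases}
\]
With length measure on $T_\R$, and with a unit vector $e_\gamma$ for each color $\gamma$, set
\[
f(v)=\int_{[r,v]}\big(e_{\chi(x)},K_x\big)\,dx\ \in\ \ell_q(\text{colors})\oplus_q L_q(T_\R).
\]
We have $\|K_x\|_q^q\le\int_{a(x)/16}^{2a(x)/\delta}dt/t=\log(32/\delta)$. By Minkowski's inequality, $\|f\|_{\Lip}\le[1+\log(32/\delta)]^{1/q}$.

Let $u\ne v$, and let $[w,u]$ be the longer arm of $[u,v]$, of length $L\ge d(u,v)/2$. It remains to show that $\|f(u)-f(v)\|\ge L/32$. Let $z\in[w,u]$ be the point with $d(w,z)=L/8$. If $[w,z]$ is monochromatic, then in the coordinate of its color $f(u)$ and $f(v)$ differ by at least $L/8$.

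Otherwise, the color class of any $x\in[z,u]\setminus V$ begins below $w$, so $a(x)\le L$. The segments of $[w,u]$ of length at least $\delta L$ cover half of it, and $a(x)\ge\delta L/2$ on their lower halves. Hence the set $G=\{x\in[z,u]\setminus V:\ a(x)\ge\delta L/2\}$ has measure at least $L/4-L/8=L/8$. If $x\in G$ and $y\in[w,u]$ satisfies $0<d(w,y)\le L/16$, then
\[
a(x)/16\le L/16\le d(x,y)\le L\le 2a(x)/\delta,
\]
so $K_x(y)\ge L^{-1/q}$. At such a point $y$ the second component of $f(u)$ is therefore at least $L^{1-1/q}/8$. That of $f(v)$ vanishes, because $y\notin[r,v]$. Thus $\|f(u)-f(v)\|\ge(L/16)^{1/q}L^{1-1/q}/8\ge L/32$.
\end{proof}

\subsection{The dyadic coloring}\label{sec:coloring}

A \emph{copy} of $B_j$ in $T$ is a map $\phi:B_j\to V$ that sends the two children of each non-leaf $x$ into the subtrees rooted at two different children of $\phi(x)$. The images of the vertices are its \emph{nodes}, arranged in $j+1$ \emph{levels} numbered $0,\dots,j$. The paths joining parent nodes to child nodes are its \emph{links}. The distance between two nodes is the total length of the links between them.

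Fix an integer $m\ge1$. For $k\in\Z$, a \emph{$k$-cell} is an interval $[i2^k,(i+1)2^k)$ with $i\in\Z$, and it is \emph{odd} if $i$ is odd. A \emph{$k$-block} is a $(k+m)$-cell. We say that a point of the tree lies in a cell when its height does.

\begin{definition}
A $k$-tree is a copy of some $B_j$ whose nodes all lie in odd $k$-cells of a single $k$-block, with no node in the same $k$-cell as its parent node. Let $R_m$ be the largest number of levels of a $k$-tree in $T$, over all $k\in\Z$ (and $0$ if there is none).
\end{definition}

A $k$-block has $2^{m-1}$ odd $k$-cells, so $R_m\le2^{m-1}$.

We construct a coloring $\chi_m$ from the root downward. The edges at $r$ receive distinct colors, and we put $\kappa(r)=\infty$. Suppose that $v\neq r$ is not a leaf and that $[r,v]$ has been colored. Let $v^*$ be the top vertex of the color class entering $v$. The \emph{scale} of $v$ is
\[
\kappa(v)=\max\{k\in\Z:\ v^*\text{ and }v\text{ lie in different $k$-cells}\}.
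\]
Write $k=\kappa(v)$. For each child $z$ of $v$, consider the $k$-trees in the subtree rooted at $z$ that lie in the $k$-block of $v$ and avoid the $k$-cell of $v$. Let $\rho(z)$ be the largest number of levels of such a tree, or $0$ if there is none. As $\rho$ takes finitely many values, some child maximizes it. Continue the incoming color to one such child, and give the edges to the other children distinct new colors.

The \emph{breaks} of a path $[r,u]$ are the top vertices of its segments. If $b\ne r$ is a break, then $b^*$ is the preceding break. Since dyadic cells are nested, it follows that for every break $b$ and every $k\in\Z$,
\begin{equation}\label{eq:first}
\kappa(b)\ge k\quad\Longleftrightarrow\quad b\text{ is the first break of $[r,u]$ in its $k$-cell.}
\end{equation}

\begin{lemma}\label{lem:key}
For every $u\in V$ and $k\in\Z$, each $k$-block contains at most $R_m$ breaks of $[r,u]$ of scale $k$.
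\end{lemma}

\begin{proof}
List these breaks from the bottom up as $b_1,\dots,b_N$. By~\eqref{eq:first}, each is first in its $k$-cell but not in its $(k+1)$-cell. So they lie in distinct odd $k$-cells. We show by induction that $b_i$ is the top node of a $k$-tree with $i$ levels. For $i=1$, take $b_1$ alone.

Let $z$ be the child of $b_{i+1}$ on $[r,u]$. The tree at $b_i$ shows that $\rho(z)\ge i$. Since $b_{i+1}$ is a break, its incoming color was continued to a child $z'\ne z$, so $\rho(z')\ge\rho(z)\ge i$. Take the top $i$ levels of a tree attaining $\rho(z')$. Hanging these and the tree at $b_i$ from $b_{i+1}$ gives a $k$-tree with $i+1$ levels.
\end{proof}

\subsection{Strong colorings when binary trees are shallow}

\begin{lemma}\label{lem:porous}
If $R_m<2^{m-1}$, then $\chi_m$ is $\exp(-18\cdot2^m)$-strong.
\end{lemma}

\begin{proof}
Let $\e=2^{-m-3}$. We first show that every path $[u,v]$ of length $L>0$ has a segment of length at least $\e L$. Choose $k$ with $L/8<2^{k+m}\le L/4$. The longer arm, say $[w,u]$, crosses an entire $k$-block. Suppose that every $k$-cell of this block contained a break of $[r,u]$. By~\eqref{eq:first}, the first break in each of the $2^{m-1}$ odd cells would have scale exactly $k$, contrary to Lemma~\ref{lem:key}. So the arm crosses some $k$-cell in a single color, and $2^k>\e L$.

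The rest is the standard fact that porous sets satisfy the entropy condition of Beurling and Carleson~\cite{Car}. For a path $P$ of length $L$ whose segments have lengths $\ell_1,\dots,\ell_n$, put $H(P)=\sum_i\ell_i\log(L/\ell_i)$. We claim that $H(P)\le\e^{-1}L\log3$, and use induction on $n$, the case $n=0$ being trivial. Removing a segment of length $L_0\ge\e L$ leaves two possibly trivial paths $P_1,P_2$, of lengths $L_1,L_2$. A distribution on three points has entropy at most $\log3$, so
\[
H(P)=H(P_1)+H(P_2)+\sum_{i=0}^2L_i\log\frac{L}{L_i}
\le\frac{L-L_0}{\e}\log3+L\log3\le\frac{L}{\e}\log3.
\]
The segments shorter than $\delta L$ have total length at most $H(P)/\log(1/\delta)$. This is at most $L/2$ when $\log(1/\delta)=18\cdot2^m\ge2\e^{-1}\log3$.
\end{proof}

\begin{theorem}\label{thm:shallow}
For every $c>1$ we have $\displaystyle\log\frac1{\delta^*(T)}\le\frac{144\,c}{c-1}\,(1+\B_T(c))$.
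\end{theorem}

\begin{proof}
Assume that $j=1+\B_T(c)$ is finite. Let $s=\lceil c/(c-1)\rceil$, and choose $m$ with $js<2^{m-1}\le2js$.

Suppose that some $k$-tree has $2^{m-1}$ levels. Its successive levels must then lie in the successive odd cells of its block. Keep the top node. Below each kept node, keep two nodes that are $s$ levels lower, one on each side, and repeat until level $js$ is reached. The result is a copy of $B_j$ whose links have lengths strictly between $(2s-1)2^k$ and $(2s+1)2^k$. Hence $c_T(B_j)<\frac{2s+1}{2s-1}\le c$, contradicting $j>\B_T(c)$.

So $R_m<2^{m-1}$, and Lemma~\ref{lem:porous} gives $\log(1/\delta^*(T))\le18\cdot2^m\le72js\le144jc/(c-1)$.
\end{proof}

\section{Lower bounds from Markov convexity}

\subsection{Markov convexity of trees that embed in $L_p$}

Let $1<p<\infty$ and $C_p=\max\{1,(p-1)^{-1/2}\}$. All $a,b\in L_p$ satisfy
\begin{equation}\label{eq:convex}
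\|a+b\|^q+C_p^{-q}\|a-b\|^q\le2^{q-1}\big(\|a\|^q+\|b\|^q\big).
\end{equation}
For $p\ge2$ this is Clarkson's inequality~\cite{Cla}; for $p\le2$ see Ball, Carlen and Lieb~\cite{BCL}. The next lemma is from~\cite{LNP}, and its proof follows~\cite[Proposition 2.1]{MN}.

\begin{lemma}\label{lem:Lp}
Every metric space $X$ satisfies $\Pi_q(X)\le4C_p\,c_p(X)$.
\end{lemma}

\begin{proof}
Composing with an embedding reduces the claim to $X=L_p$. We may assume that the sum on the right of~\eqref{eq:markov} is finite. Put $Z_t=f(X_t)$ for $0\le t\le2^m$, and extend this by $Z_0$ for $t<0$ and by $Z_{2^m}$ for $t>2^m$. Let
\[
A_k=2^{-kq}\sum_{t\in\Z}\E\|Z_t-Z_{t-2^k}\|^q<\infty,\qquad Y_{t,k}=2Z_{t-2^k}-Z_{t-2^{k+1}}.
\]
Apply~\eqref{eq:convex} to $a=Z_t-Z_{t-2^k}$ and $b=Z_{t-2^k}-Z_{t-2^{k+1}}$, take expectations and sum over $t$. This gives
\[
2^{-kq}\sum_{t\in\Z}\E\|Z_t-Y_{t,k}\|^q\le(2C_p)^q(A_k-A_{k+1}).
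\]
For $1\le t\le2^m$, the vector $Y_{t,k}$ is determined by the common past of $X_t$ and $\widetilde X_t(t-2^k)$. Its distances to $f(X_t)$ and to $f(\widetilde X_t(t-2^k))$ therefore have the same law, and
\[
\E\big\|f(X_t)-f(\widetilde X_t(t-2^k))\big\|^q\le2^q\,\E\|Z_t-Y_{t,k}\|^q.
\]
Summing over $k$ bounds the left side of~\eqref{eq:markov} by $(4C_p)^qA_0$, and $A_0$ is the sum on the right.
\end{proof}

As in~\cite{LNP}, we pass from $T$ to $T_\R$ by linear interpolation, with one extra coordinate for each edge.

\begin{lemma}\label{lem:fill}
We have $c_p(T_\R)\le10\,c_p(T)$. Consequently $\Pi_q(T_\R)\le40C_p\,c_p(T)$.
\end{lemma}

\begin{proof}
Let $F:V\to L_p$ be noncontracting and $D$-Lipschitz, and extend it affinely over each edge. Define $G:T_\R\to\ell_p(E)$ by letting $G(x)$ be $D\,d(x,V)$ times the unit vector of an edge containing $x$. Both maps are $D$-Lipschitz, so $J=(F,G):T_\R\to L_p\oplus_p\ell_p(E)$ is $2D$-Lipschitz.

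If $x$ and $y$ lie on a common edge, then $\|F(x)-F(y)\|\ge d(x,y)$. Otherwise let $x',y'$ be vertices nearest to $x,y$, and put $\sigma=d(x,x')+d(y,y')$. The vectors $G(x)$ and $G(y)$ have disjoint supports, so $\|G(x)-G(y)\|\ge D\sigma/2$. Hence
\[
d(x,y)\le\sigma+\|F(x')-F(y')\|\le2D\sigma+\|F(x)-F(y)\|\le5\|J(x)-J(y)\|.
\]
The second assertion now follows from Lemma~\ref{lem:Lp}.
\end{proof}

\subsection{Walking down a binary tree}

Note first that $\Pi_q(T_\R)\ge1$. Indeed, for the chain that jumps at every step to a uniformly random one of two fixed points, the $k=0$ terms of~\eqref{eq:markov} add up to the sum on the right. The following bound uses the downward walk of~\cite{LNP}.

\begin{lemma}\label{lem:walk}
Let $\lambda>0$ and $j,m\ge1$. Suppose that $T$ contains a copy of $B_j$ whose links have length at least $\lambda$ and whose nodes are within distance $2^m\lambda$ of its top node $o$. Then
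\[
\Pi_q(T_\R)^q\ge\frac{j}{2^{m+2}}\log_2\frac j4.
\]
\end{lemma}

\begin{proof}
Rescale so that $\lambda=1$; in particular $j\le2^m$. Choose a leaf of the copy uniformly at random. Let $X_t\in T_\R$ be the position at time $t=0,1,2,\dots$ of a particle that travels from $o$ to this leaf at unit speed and then stops. The position determines the route taken so far, so this is a Markov chain. With $f$ the identity, the sum on the right of~\eqref{eq:markov} is at most $2^m$.

Fix $k$ with $2\le2^k\le j/2$. For a node $b$ of level at most $j/2$, let $s(b)=\lfloor d(o,b)\rfloor$, and let $A_b$ be the event that the chosen leaf is below $b$. Links have length at least $1$, which has two consequences. First, $A_b$ is determined by $X_{s(b)}$, because it occurs exactly when this point is on $[o,b]$ and past the parent node of $b$, if there is one. Second, different nodes with the same value of $s(b)$ give disjoint events.

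Given $A_b$, two copies of the chain that separate at time $s(b)$ leave $b$ along different links with probability $1/2$. Every leaf below $b$ is at distance at least $j/2\ge2^k$ from $b$. So neither copy stops before the time $t=s(b)+2^k$, and $t\le2^m$. If they took different links, their distance at time $t$ is at least $2(2^k-1)\ge2^k$. Since the probabilities $\Pr[A_b]$ sum to $1$ on each level,
\[
\sum_{t=1}^{2^m}\frac{\E\,d\big(X_t,\widetilde X_t(t-2^k)\big)^q}{2^{kq}}\ge\frac12\sum_b\Pr[A_b]\ge\frac j4.
\]
There are at least $\log_2(j/4)$ admissible values of $k$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
The upper bound follows from Theorems~\ref{thm:embed} and~\ref{thm:shallow}. For the lower bound, apply Lemma~\ref{lem:walk} to the tree $B_j$ itself, with $2^{m-1}<j\le2^m$. Together with Lemma~\ref{lem:fill} and the trivial bound $c_p\ge1$ for small $j$, this gives Bourgain's estimate $c_p(B_j)\gtrsim_p[\log(1+j)]^{1/q}$. Finally, $c_p(B_j)\le c\cdot c_p(T)$ whenever $c_T(B_j)<c$.
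\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Theorem~\ref{thm:binary}, for each $c>1$ we have $c_2(T)=\infty$ if and only if $\B_T(c)=\infty$. Since $c_T(B_j)$ is nondecreasing in $j$, condition 2 says that $\B_T(c)=\infty$ for some $c>1$, and condition 3 says that this holds for all $c>1$.
\end{proof}

\section{Determining the distortion}

Lemma~\ref{lem:porous} only used that $R_m$ is less than its largest possible value. When $R_m$ is a small fraction of that value, the same coloring is exponentially better.

\begin{lemma}\label{lem:sparse}
If $m\ge9$ and $R_m\le2^{m-9}$, then $\chi_m$ is $2^{-m}$-strong.
\end{lemma}

\begin{proof}
Fix $k\in\Z$, a $k$-block $W$ and a path $[r,u]$. By~\eqref{eq:first}, the number of $k$-cells of $W$ that contain a break equals the number of breaks in $W$ of scale at least $k$. Those of scale at least $k+6$ lie in distinct $(k+6)$-cells, so there are at most $2^{m-6}$ of them. For each $i\in\{k,\dots,k+5\}$ the block $W$ is contained in an $i$-block, so by Lemma~\ref{lem:key} at most $R_m$ of them have scale $i$. The number of $k$-cells of $W$ containing a break is therefore at most
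\[
N:=2^{m-6}+6\cdot2^{m-9}=14\cdot2^{m-9}.
\]

Now let $[u,v]$ have length $L>0$, and choose $k$ with $L\le2^{k+m}<2L$. Call a segment \emph{short} if its length is less than $2^k$. The arm $[w,u]$ meets at most two $k$-blocks. Each of its segments, except the lowest, ends at a break of $[r,u]$. If such a segment is short, it lies in the union of the $k$-cell of that break and the preceding $k$-cell. So the short segments of this arm have total length at most $(4N+1)2^k$, and the same holds for the other arm. The total over $[u,v]$ is at most
\[
(8N+2)2^k\le128\cdot2^{m-9}\cdot2^k=2^{k+m-2}<L/2.
\]
All other segments have length at least $2^k\ge2^{-m}L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Write $\Pi=\Pi_q(T_\R)$. Lemma~\ref{lem:fill} and Theorem~\ref{thm:embed} give
\[
\Pi\lesssim_p c_p(T)\lesssim\Big[\log\frac2{\delta^*(T)}\Big]^{1/q}.
\]
It remains to show that $\log(2/\delta^*(T))\lesssim\Pi^q$. We may assume that $\Pi<\infty$. Let $m=\lfloor2^{11}\Pi^q\rfloor+12$.

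Suppose that $R_m>2^{m-9}$. Then, for some $k$, there is a $k$-tree that is a copy of $B_j$ with $j=2^{m-9}$. Its links have length at least $2^k$, because they join distinct odd $k$-cells, and its nodes lie in one $k$-block. Lemma~\ref{lem:walk} with $\lambda=2^k$ yields $\Pi^q\ge2^{-11}(m-11)>\Pi^q$, which is absurd.

Hence $R_m\le2^{m-9}$, and $\delta^*(T)\ge2^{-m}$ by Lemma~\ref{lem:sparse}. Since $\Pi\ge1$, we conclude that $\log(2/\delta^*(T))\le m+1\lesssim\Pi^q$.
\end{proof}

\end{document}
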